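# SURVIVAL OF CRITICAL BRANCHING PROCESSES IN RANDOM ENVIRONMENT: ARBITRARY WALKS AND SHARP MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

For a branching process in an i.i.d. random environment with oscillating associated random walk, we compare the survival probability with the probability that the walk stays nonnegative. Under a conditional $L\log^2L$ bound on the offspring, their ratio has a positive finite limit for every oscillating walk, so that Spitzer's condition is not needed. If the walk is positive with probability bounded away from zero, the ratio converges without any moment condition. In general it need not converge. For centered walks attracted to a stable law of index $\alpha>1$, including those with finite variance, we give a necessary and sufficient condition for the limit to be positive.

**1. Introduction and main results.** Let $Q$ be a random probability measure on $\mathbb N_0$, with generating function $f$ and mean $m\in(0,\infty)$. The environment $\Pi=(Q_1,Q_2,\dots)$ consists of i.i.d. copies of $Q$. Given $\Pi$, the $Z_{n-1}$ members of generation $n-1$ have independent offspring numbers with law $Q_n$, which add up to $Z_n$. We take $Z_0=1$, or $Z_0=z$ under $\mathbf P_z$. The associated random walk $S$ starts at $0$ and has increments $X_k$, where $X:=\log m$. Here and below, an index $k$ on a function of $Q$ means that it is evaluated at $Q_k$.

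Throughout, $Z$ is *critical* in the sense of Afanasyev, Geiger, Kersting and Vatutin (2005), hereafter AGKV: the walk $S$ oscillates. Put
$$L_n:=\min(S_0,\dots,S_n),\qquad p_n:=\mathbf P\{L_n\ge0\},\qquad \bar p_n:=p_0+\dots+p_n,$$
and let $\tau_n$ be the first time at which $L_n$ is attained. The measures
$$U_n(dx):=\mathbf P\{S_n\in dx,\ L_n\ge0\},\qquad V_n(dx):=\mathbf P\{-S_n\in dx,\ \tau_n=n\}$$
sum to the renewal measures $u:=\sum_{n\ge0}U_n$ and $v:=\sum_{n\ge0}V_n$ of the weak ascending and the strict descending ladder heights. We write $u(x):=u[0,x]$ and $v(x):=v[0,x]$, both being zero for $x<0$.

Let $\mathbf P^+$ be the measure with density $v(S_n)I_{\{L_n\ge0\}}$ on $\mathcal F_n:=\sigma(Q_1,\dots,Q_n,Z_0,\dots,Z_n)$. With $A:=\{Z_n>0\text{ for all }n\}$, define
$$\theta:=\sum_{k=0}^\infty\mathbf E\big[\mathbf P^+_{Z_k}\{A\};\,\tau_k=k\big].$$
Then $\mathbf P^+\{A\}\le\theta\le\int e^{-x}v(dx)<\infty$. Since $\mathbf P_z^+\{A\}\le z\mathbf P^+\{A\}$, we have $\theta>0$ if and only if $\mathbf P^+\{A\}>0$.

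The main theorem of AGKV asserts that
$$\mathbf P\{Z_n>0\}\sim\theta p_n\quad\text{as }n\to\infty,\qquad 0<\theta<\infty,\tag{1.1}$$
under either of two pairs of assumptions. In these, $\zeta(a):=\sum_{y\ge a}y^2Q(\{y\})/m^2$, and $a\in\mathbb N_0$ and $\epsilon>0$ may be chosen freely.

- (A1) Spitzer's condition $n^{-1}\sum_{k\le n}\mathbf P\{S_k>0\}\to\rho\in(0,1)$ holds. (A2) Both $\mathbf E(\log^+\zeta(a))^{1/\rho+\epsilon}$ and $\mathbf E[v(X)(\log^+\zeta(a))^{1+\epsilon}]$ are finite.
- (B1) For some $c_n>0$, $S_n/c_n$ converges in distribution to an $\alpha$-stable law that is not one-sided. (B2) $\mathbf E(\log^+\zeta(a))^{\alpha+\epsilon}<\infty$.

We ask how much of this is needed. Two questions have to be separated: whether $\mathbf P\{Z_n>0\}/p_n$ converges, and whether $\theta>0$. For the first we use one of two assumptions. One concerns the walk alone.

ASSUMPTION W. $\liminf_{n\to\infty}\mathbf P\{S_n>0\}>0$.

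Spitzer's condition with $0<\rho\le1$ implies Assumption W, by Doney (1995) and Bertoin and Doney (1997). The other assumption puts no restriction on the walk. Given $Q$, let $\xi^*$ have the size-biased law $yQ(\{y\})/m$, and set
$$\Lambda:=\log^+\frac{\xi^*}{m\vee1}.$$

ASSUMPTION M. There is a random variable $\Lambda^*\ge0$ with $\mathbf E(\Lambda^*)^2<\infty$ such that $\mathbf P\{\Lambda>t\mid X\}\le\mathbf P\{\Lambda^*>t\}$ a.s. for every $t\ge0$.

EXAMPLES. Since $\mathbf E[\xi^*\mid Q]\le\zeta(a)m+a$, Markov's inequality gives
$$\mathbf P\{\Lambda>\log^+(\zeta(a)+a)+t\mid Q\}\le e^{-t}.\tag{1.2}$$
Hence Assumption M holds whenever $\zeta(a)$ is bounded. This covers Poisson, geometric and uniformly bounded offspring, whatever the law of $X$. It also holds if $\mathbf E[\Lambda^{2+\epsilon}\mid X]$ is bounded, which allows all offspring variances to be infinite.

THEOREM 1.1. *For every critical branching process,*
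$$\limsup_{n\to\infty}\frac{\mathbf P\{Z_n>0\}}{p_n}=\theta=\lim_{n\to\infty}\frac1{\bar p_n}\sum_{k=0}^n\mathbf P\{Z_k>0\}.$$
*If Assumption* W *or Assumption* M *holds, then $\mathbf P\{Z_n>0\}/p_n\to\theta$.*

THEOREM 1.2. *For every critical branching process, $\theta>0$ provided that*
$$\mathbf E\big[u(\Lambda)\,v(X^++\Lambda)\big]<\infty.\tag{1.3}$$

COROLLARY 1.3. *Relation* (1.1) *holds*

(i) *for every oscillating walk, under Assumption* M;

(ii) *under Assumption* W *and* (1.3).

*The hypotheses in* (ii) *follow from* A1 *and* A2, *and also from* B1 *and* B2.

One might hope that Spitzer's condition could simply be deleted from the theorem of AGKV. This is false, even under much stronger moment conditions. So the conditioning on $X$ in Assumption M cannot be omitted.

PROPOSITION 1.4. *There is a critical branching process with $\mathbf EX=0$ and $\mathbf E[(1+|X|)\zeta(2)^q]<\infty$ for all $q>0$, for which*
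$$0=\liminf_{n\to\infty}\mathbf P\{Z_n>0\}/p_n<\limsup_{n\to\infty}\mathbf P\{Z_n>0\}/p_n.$$

We turn to the exact condition for $\theta>0$. It requires some local regularity of the renewal functions. We write $\asymp$ for two-sided bounds with positive finite constants.

ASSUMPTION R. For some $l\ge1$ and uniformly in $x\ge0$,
$$u(x+l)-u(x)\asymp\frac{u(x)}{1+x},\qquad v(x+l)-v(x)\asymp\frac{v(x)}{1+x}.$$

Consider the random function
$$\Phi(y):=-\log\big(1-f(1-e^{-y})\big),\qquad y\ge0.$$
Its graph lies above its asymptote $y-X$. The decisive quantity is a weighted area between the two,
$$J:=\mathbf E\int_0^\infty\!\!\int_0^\infty I_{\{y-X<x<\Phi(y)\}}\,\frac{u(x)\,v(y)}{(1+x)(1+y)}\,dx\,dy.$$

THEOREM 1.5. *Under Assumption* R, *$\theta>0$ if and only if $J<\infty$. In particular, assume* B1 *and either $\alpha>1$ or*
$$\mathbf P\{x<|X|\le x+1\}=O\big(x^{-1}\mathbf P\{|X|>x\}\big).\tag{1.4}$$
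*Then* (1.1) *holds if $J<\infty$, and $\mathbf P\{Z_n>0\}=o(p_n)$ if $J=\infty$.*

In the classical case the criterion involves only the truncated means $m^{(j)}:=\sum_y(y\wedge j)Q(\{y\})$.

COROLLARY 1.6. *Let $\mathbf EX=0$ and $0<\mathbf EX^2<\infty$. Then $\sqrt n\,\mathbf P\{Z_n>0\}$ has a finite limit. The limit is positive if and only if*
$$\sum_{j=1}^\infty\frac1j\,\mathbf E\log\frac m{m^{(j)}}<\infty.\tag{1.5}$$

Since $\log(m/m^{(j)})\ge1-m^{(j)}/m$, condition (1.5) implies the $L\log L$ condition $\mathbf E\log\xi^*<\infty$. The two are equivalent if $m/(1-Q(\{0\}))$ is bounded.

Corollary 1.6 also shows that the exponent $2$ in Assumption M cannot be lowered. Take $X$ bounded and centered, and let $Q=(1-\varepsilon)\delta_0+\varepsilon\,\mathrm{Poisson}(e^X/\varepsilon)$ with $\varepsilon\in(0,1)$ independent of $X$. Then $m^{(j)}\le j\varepsilon$, so (1.5) fails if $\mathbf E\log^2\varepsilon=\infty$. On the other hand, given $X$, the variable $\Lambda$ is stochastically dominated by $\log(2/\varepsilon)$ plus a standard exponential variable.

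The order $n^{-1/2}$ was found by Kozlov (1976), and Geiger and Kersting (2000) established the exact asymptotics for general offspring laws. Later accounts, such as Kersting and Vatutin (2017) and Vatutin and Dyakonova (2022), work under conditions of the type used by AGKV. Dong, Smadi and Vatutin (2020) proved (1.1) for centered asymmetric walks in the Cauchy domain, where $\rho\in\{0,1\}$. Their result for $\rho=1$ is contained in Corollary 1.3(ii). Their result for $\rho=0$ uses unconditional power moments of $\zeta(a)$ and a further condition on the walk; it neither contains nor is contained in Corollary 1.3(i). Hong, Liang and Zhang (2022) studied the related question of $L^1$-convergence of $e^{-S_n}Z_n$ under $\mathbf P^+$. Condition (1.3) is analogous to the condition of Aïdékon (2013) and Chen (2015) for the derivative martingale of a branching random walk.

From AGKV we take the constant $\theta$, the splitting at $\tau_n$ and the use of the decomposition of Tanaka (1989). The main new tools are an occupation bound valid for all oscillating walks (Lemma 2.3) and a maximal inequality for the conditioned walk (Lemma 2.4). Outside Assumption R we obtain only the sufficient condition (1.3) for $\theta>0$, and we do not revisit the functional limit theorems of AGKV.

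**2. Auxiliary results for random walks.** The letters $c,C$ denote positive finite constants, which may change from line to line.

2.1. *Fluctuations of oscillating walks.* We use the following standard facts; see Chapters XII and XVIII of Feller (1971) and AGKV. By duality, $U_n$ is the law of $S_n$ on the event that $n$ is a weak ascending ladder epoch. Likewise, $V_n$ is the law of $-S_n$ on $\{S_1,\dots,S_n<0\}$. We have $u[x,x+y]\le u(y)$ and $v[x,x+y]\le v(y)$, so $u$ and $v$ are subadditive and $O(1+x)$. Both are unbounded, whence $\bar p_n\to\infty$. Moreover, $v(0)=1$ and
$$\mathbf Ev(x+X)=v(x),\qquad x\ge0.\tag{2.1}$$
In particular, $\mathbf Ev(X^+)\le2$ and $\mathbf E[v(S_n);L_n\ge0]=1$.

Let $F_n$ be the law of $S_n$, let $F_n^+$ be its restriction to $[0,\infty)$, and let $F_n^-$ be the law of $-S_n$ restricted to $(0,\infty)$. The Spitzer–Baxter identity reads
$$\sum_{n\ge0}s^n\!\int e^{-\lambda x}U_n(dx)=\exp\sum_{n\ge1}\frac{s^n}n\int e^{-\lambda x}F_n^+(dx),\tag{2.2}$$
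and the same holds for $V_n$ and $F_n^-$. Differentiating in $s$ gives, with $a_k:=\mathbf P\{S_k\ge0\}$,
$$nU_n=\sum_{k=1}^nF_k^+*U_{n-k},\qquad nV_n=\sum_{k=1}^nF_k^-*V_{n-k},\qquad np_n=\sum_{k=1}^na_kp_{n-k}.\tag{2.3}$$
Splitting the path at $\tau_n$ gives
$$\mathbf P\{L_n\ge-x\}=\sum_{k=0}^nV_k[0,x]\,p_{n-k}.\tag{2.4}$$

Part (i) of the first lemma, and its proof, go back to Bertoin and Doney (1994).

LEMMA 2.1. (i) *We have $p_{n+1}/p_n\to1$, and $\mathbf P_z\{B\mid L_n\ge0\}\to\mathbf P_z^+\{B\}$ for all $j$ and $B\in\mathcal F_j$.*

(ii) *As $K\to\infty$,*
$$\sup_n\frac1{p_n}\sum_{K<k\le n}\mathbf E[e^{S_k};\tau_k=k]\,p_{n-k}\to0.$$

PROOF. Put $v_K(x):=\sum_{k\le K}V_k[0,x]$ and $t_{n,K}(x):=\sum_{K<k\le n}V_k[0,x]p_{n-k}$. For $n\ge K$, (2.4) gives $\mathbf P\{L_n\ge-x\}\ge v_K(x)p_n+t_{n,K}(x)$. Therefore
$$p_n\ge p_{n+j}\ge p_n\mathbf E[v_K(S_j);L_j\ge0]+\mathbf E[t_{n,K}(S_j);L_j\ge0].\tag{2.5}$$
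The first expectation increases to $1$ as $K\to\infty$, so $p_{n+j}/p_n\to1$. Also, the density of $\mathbf P_z\{\cdot\mid L_{n+j}\ge0\}$ on $\mathcal F_j$ is at least $v_K(S_j)I_{\{L_j\ge0\}}$. Hence $\liminf_n\mathbf P_z\{B\mid L_n\ge0\}\ge\mathbf P_z^+\{B\}$. Applying this to the complement of $B$ completes (i).

Given $x$, choose $j$ with $\mathbf P\{S_j\ge x,L_j\ge0\}>0$. Since $t_{n,K}$ is nondecreasing, (2.5) shows that $\sup_nt_{n,K}(x)/p_n\to0$ as $K\to\infty$. The sum in (ii) equals $\int_0^\infty e^{-x}t_{n,K}(x)\,dx$. By dominated convergence it is thus enough to prove
$$\mathbf P\{L_n\ge-x\}\le Ce^{x/2}p_n.$$

Let $q(x)$ be the probability that $S$ enters $[x,\infty)$ before $(-\infty,0)$. The strong Markov property gives $p_n\ge q(x)\mathbf P\{L_n\ge-x\}$ and $q(x+y)\ge q(x)q(y)$. The integral $\int q(x)\,v(dx)$ is the expected number of strict descending ladder epochs from which $S$ reaches $[0,\infty)$ before the next such epoch. It is infinite, since $S$ oscillates. Thus $q(x_0)\ge e^{-x_0/2}$ for some $x_0>0$. Consequently $q(x)\ge q(x_0)^{\lceil x/x_0\rceil}\ge ce^{-x/2}$ for all $x\geq 0$. □

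LEMMA 2.2. *Under Assumption* W, *$\bar p_n\le Cnp_n$ for $n\ge1$, and $\lim_{\epsilon\downarrow0}\liminf_{n}p_{n+\lfloor\epsilon n\rfloor}/p_n=1$.*

PROOF. We have $a:=\inf_ka_k>0$, and (2.3) gives $np_n\ge a\bar p_{n-1}$. This proves the first claim. It also gives $\bar p_n\ge(1+a/n)\bar p_{n-1}$, so that $\bar p_r\le C(r/n)^a\bar p_n$ for $1\le r\le n$. By (2.3) again,
$$np_n-(n+r)p_{n+r}\le\sum_{k=1}^n(p_{n-k}-p_{n+r-k})\le\bar p_r\le C(r/n)^anp_n.$$
Take $r=\lfloor\epsilon n\rfloor$. □

The next estimate is our substitute for regular variation. The exchangeability argument in its proof is in the spirit of Chung and Erdős (1951).

LEMMA 2.3. *For every oscillating walk there is a constant $C$ such that, for all $n\ge0$ and $x\ge0$,*
$$\sum_{k=0}^n\mathbf P\{S_k\le x\mid L_n\ge0\}\le C(1+x)^2.$$

PROOF. For $r\ge1$, let $N_r$ be the number of pairs $0\le i\le k\le r$ such that

- $i$ is a weak ascending ladder epoch with $S_i\le x$;
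- $k-i$ is a strict descending ladder epoch of $(S_{i+j}-S_i)_{j\ge0}$, and $S_i-S_k\le x$.

Time $0$ counts as a ladder epoch of both kinds. We first show that
$$\mathbf E[N_r\mid S_r\ge0]\le C(1+x)^2.\tag{2.6}$$

Choose $\delta>0$ with $\pi:=\mathbf P\{X\ge\delta\}\wedge\mathbf P\{X\le-\delta\}>0$. By Lemma 2.1, $p_j=e^{-o(j)}$. So there is a $K$, independent of $x$, such that
$$\mathbf P\{S_j\ge x\}\ge\pi^{\lceil x/\delta\rceil}p_j\ge2e^{-\pi^2j/2},\qquad j\ge K(1+x).$$
By Hoeffding's inequality, the probability that fewer than $\pi j/2$ of $X_1,\dots,X_j$ are $\ge\delta$ is at most $e^{-\pi^2j/2}$. For $j\geq K(1+x)$ and $y\ge-x$, this event therefore has conditional probability at most $1/2$, given $y+S_j\ge0$. By exchangeability, $\mathbf P\{X_1\ge\delta\mid y+S_j\ge0\}\ge\pi/4$. The same bound holds for the event $\{X_1\le-\delta\}$.

Now work under $\mathbf P\{\cdot\mid S_r\ge0\}$, and call $k$ *early* if $k\le r-K(1+x)$. At an early time $k$ with $S_k\ge-x$, each of the events $\{X_{k+1}\ge\delta\}$ and $\{X_{k+1}\le-\delta\}$ has probability at least $\pi/4$, given the past.

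At most $1+x/\delta$ of the epochs $i$ are followed by an increment $\ge\delta$. Hence the expected number of early epochs $i$ is at most $4(1+x/\delta)/\pi$. Adding the times that are not early, we get the bound $C(1+x)$ for the expected number of all $i$. Given the past at such an $i$, the corresponding times $k$ satisfy $S_k\ge-x$, and at most $1+x/\delta$ of them are followed by an increment $\le-\delta$. So their conditional expected number is also at most $C(1+x)$. This proves (2.6).

Let $O_n:=\sum_{i\le n}\mathbf P\{S_i\le x,L_n\ge0\}$. By the Markov property and (2.4),
$$O_n=\sum_{i+j+k=n}(U_i\otimes V_j)\{(h,g):g\le h\le x\}\;p_k.$$
Multiply by $n=i+j+k$ and expand $iU_i$, $jV_j$ and $kp_k$ by (2.3). This gives three sums of the form
$$\sum_{i+j+s+k=n,\ s\ge1}(U_i\otimes V_j\otimes F_s)(G)\;p_k,$$
where the sets $G$ of triples $(h,g,z)$ are, respectively,
$$\{z\ge0,\ g\le h+z\le x\},\quad\{z<0,\ g-z\le h\le x\},\quad\{z\ge0,\ g\le h\le x\}.$$
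Each is contained in $G_0:=\{h\le x,\ g\le x,\ h-g+z\ge0\}$. By duality, the sum of $(U_i\otimes V_j\otimes F_s)(G_0)$ over $i+j+s=r$ is at most $\mathbf E[N_r;S_r\ge0]$. So (2.6) and (2.3) yield
$$nO_n\le C(1+x)^2\sum_{r=1}^na_rp_{n-r}=C(1+x)^2np_n.\qquad\square$$

2.2. *The conditioned walk.* The following facts hold for every oscillating walk; see Lemma 2.6 of AGKV, its proof, and the beginning of their Section 3. Given $\Pi$, the process $Z$ has the same law under $\mathbf P^+$ as under $\mathbf P$. Under $\mathbf P^+$ we have $S_n\to\infty$ a.s., and
$$\mathbf P^+\Big\{\min_{i\ge k}S_i\ge S_k-y\Bigm|\mathcal F_k\Big\}=\frac{v(y)}{v(S_k)},\qquad0\le y\le S_k.\tag{2.7}$$
Let $0=\nu_0<\nu_1<\cdots$ be the times $n$ with $S_n=\min_{i\ge n}S_i$. Then the blocks $(Q_{\nu_j+1},\dots,Q_{\nu_{j+1}})$, $j\ge0$, are i.i.d. This is Tanaka's decomposition. Taking $y=0$ in (2.7) gives
$$\mathbf P_z^+\{B,\ n=\nu_j\text{ for some }j\}=\mathbf P_z\{B,\ L_n\ge0\},\qquad B\in\mathcal F_n.\tag{2.8}$$

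We shall often use
$$w_k:=S_{k-1}\wedge S_k=S_{k-1}-X_k^-=S_k-X_k^+.$$
By the definitions of $u$ and $\mathbf P^+$, for measurable $g\ge0$,
$$\mathbf E^+\sum_{k\ge1}g(Q_k,w_k)=\mathbf E\int_{[X^-,\infty)}u(dx)\,v(x+X)\,g(Q,x-X^-).\tag{2.9}$$

LEMMA 2.4. *Assume* R. *Let $\delta_k\in[0,\infty]$ be $\mathcal F_k$-measurable, put $\chi_k:=1\wedge\delta_k/(1+S_k)$, and suppose that $\sum_k\mathbf E^+\chi_k<\infty$. Then*
$$\lim_{N\to\infty}\mathbf P^+\Big\{\sum_{N<k\le n}\delta_k\le S_n/2\text{ for all }n>N\Big\}=1.$$

PROOF. Let $\tilde v(x):=\int_0^1v(x-t)\,dt$ and
$$\phi(s,\sigma):=\int_2^3\tilde v(s-\lambda\sigma)\,d\lambda,\qquad s\in\mathbb R,\ 0\le\sigma\le\infty.$$
Then $0\le\phi(s,\sigma)\le v(s)$, and $\phi(s,\sigma)=0$ for $\sigma\ge s/2$. As $\mathbf Ev(x+X)\ge v(x)$ for all real $x$, we have $\mathbf E\phi(s+X,\sigma)\ge\phi(s,\sigma)$. We claim that, for $s\ge0$,
$$\phi(s,\sigma)-\phi(s,\sigma+\delta)\le Cv(s)\Big(1\wedge\frac\delta{1+s}\Big).\tag{2.10}$$

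Indeed, $-\partial_\sigma\phi\le3\int_2^3\tilde v'(s-\lambda\sigma)\,d\lambda$. By Assumption R, $\tilde v'(x)=v(x)-v(x-1)\le Cv(x)/(1+x)$ for $x\ge0$. If $s\le1$ or $\sigma\le s/6$, this gives $-\partial_\sigma\phi\le Cv(s)/(1+s)$. Otherwise the integral is at most $\tilde v(s)/\sigma\le6v(s)/s$. This proves (2.10).

Put $\Sigma_n:=\sum_{N<k\le n}\delta_k$ and $M_n:=\phi(S_n,\Sigma_n)/v(S_n)\in[0,1]$. By the preceding estimates, $M_n+C\sum_{N<k\le n}\chi_k$, $n\ge N$, is a $\mathbf P^+$-submartingale. Stop it when first $\Sigma_n>S_n/2$, at which time $M_n=0$. It follows that the probability in the lemma is at least
$$\mathbf E^+\frac{v(S_N-1)}{v(S_N)}-C\sum_{k>N}\mathbf E^+\chi_k.$$
This tends to $1$, because $S_N\to\infty$ a.s. and $v(s)-v(s-1)\le v(1)$. □

2.3. *An integral test.* Define the random weight
$$\omega(w):=\frac{u(w+X^-)}{1+w+X^-}\,v(w+X^+),\qquad w\ge0.$$
We have $\mathbf E\omega(0)<\infty$. By subadditivity, $\omega(w')\asymp\omega(w)$ whenever $1+w'\asymp1+w$, with constants not depending on $X$. For a function $g(Q,w)$, put
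$$I(g):=\mathbf E\int_0^\infty\omega(w)\,g(Q,w)\,dw.$$
A test of the following type, for walks with finite variance, is used by Chen (2015).

LEMMA 2.5. *Assume* R. *Let $g(Q,w)\in[0,1]$ be measurable and nonincreasing in $w\ge0$, and put $N:=\sum_{k\geq 1}g(Q_k,w_k)$. If $I(g)<\infty$, then $\mathbf E^+N<\infty$. If $I(g)=\infty$, then $N=\infty$ $\mathbf P^+$-a.s.*

PROOF. We need the inequality
$$u(x)\,\mathbf E[v(x+X^+);|X|>2x]\le4,\qquad x\geq0.\tag{2.11}$$
Let $H$ and $H'$ be the moduli of the first weak ascending and the first strict descending ladder height. Then $u(x)\mathbf P\{H>x\}\le1$ and $v(x)\mathbf P\{H'>x\}\le1$. By duality,
$$\mathbf P\{H>x\}=\int v(dy)\,\mathbf P\{X>x+y\}\ge\mathbf E[v(X/2);X>2x],$$
$$\mathbf P\{H'>x\}=\int u(dy)\,\mathbf P\{X<-x-y\}\ge u(x)\,\mathbf P\{X<-2x\}.$$
Since $v(x+X)\le3v(X/2)$ for $X>2x$, (2.11) follows.

For $b\ge0$ set
$$\Gamma(b):=\mathbf E\int u(dt)\,v(b+t+X)\,g(Q,b+t-X^-),$$
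the integrand being zero if $b+t<X^-$. By (2.9), $\mathbf E^+N=\Gamma(0)$. If the conditioned walk starts at $x$ instead of $0$, splitting at the minimum shows that the expectation of $N$ is $v(x)^{-1}\int_{[0,x]}v(dy)\,\Gamma(x-y)$. This is at most $\sup_b\Gamma(b)$. We show that, with constants not depending on $g$,
$$\Gamma(0)\ge cI(g)-C,\qquad\sup_b\Gamma(b)\le C(1+I(g)).\tag{2.12}$$

Divide the range of $w=b+t-X^-$ into intervals of length $l$. For $b=0$, Assumption R and monotonicity give
$$\Gamma(0)\ge c\,\mathbf E\sum_{i\ge0}\omega(il)\,g(Q,(i+1)l)\ge cI(g)-C.$$
For the upper bound, consider first $t\ge b$. There $t\asymp b+t$, so this range contributes at most
$$C\,\mathbf E\sum_{i\ge0}\omega(il)\,g(Q,il)\le C(1+I(g)).$$
The range $t<b$, on the event $\{|X|>b/4\}$, contributes at most $C$, by (2.11) with $x=b/8$ and subadditivity. On $\{|X|\le b/4\}$, the same range contributes at most the expectation of
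$$u(b)\,v(3b)\,g(Q,3b/4)\le C\Big(1+\int_{b/2}^{3b/4}\omega(w)\,g(Q,w)\,dw\Big).$$
This proves (2.12), and with it the first claim.

Suppose that $I(g)=\infty$. Let $N_R$ be the sum belonging to $g_R:=g\,I_{\{w\le R\}}$. Then $I(g_R)$ is finite and tends to $\infty$ with $R$. By the Markov property and (2.12), for large $R$,
$$\mathbf E^+N_R^2\le\mathbf E^+N_R\,\big(1+C(1+I(g_R))\big)\le C(\mathbf E^+N_R)^2.$$
The Paley–Zygmund inequality gives $\mathbf P^+\{N=\infty\}>0$. Permuting finitely many of Tanaka's blocks changes only finitely many terms of $N$. By the Hewitt–Savage law, the probability is therefore $1$. □

Bounds like those in Assumption R are familiar from strong renewal theorems [see Caravenna and Doney (2019)]. We prove the version that we need.

LEMMA 2.6. *Assume* B1, *and either $\alpha>1$ or* (1.4). *Then Assumption* R *holds.*

PROOF. We treat $u$; the proof for $v$ is the same. We may take $c_n$ increasing and regularly varying with index $1/\alpha$. For large $y$, let $T(y):=\max\{n:c_n\le y\}$. We use two known estimates.

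First, the limiting density is positive on $\mathbb R$. By the local limit theorems of Gnedenko and Stone [see Section 8.4 of Bingham, Goldie and Teugels (1987)], for large $l$ the probability $\mathbf P\{y<S_n\le y+l\}$ is at most $C/c_n$ for all $n$ and $y$. It is at least $c/c_n$ for large $n$ and $|y|\le c_n$.

Second, by Pruitt (1981), $\mathbf P\{\max_{k\le n}|S_k|>y\}$ is at most
$$Cn\big(\mathbf P\{|X|>y\}+y^{-2}\mathbf E[X^2;|X|\le y]+y^{-1}|\mathbf E[X;|X|\le y]|\big),$$
which under B1 is at most $Cn/T(y)$.

Let $\mu(dy):=y\sum_nn^{-1}F_n^+(dy)$. Letting $s\uparrow1$ in (2.2) and differentiating in $\lambda$ gives $x\,u(dx)=(u*\mu)(dx)$. If $\mu(y,y+l]\asymp1$ for $y\ge0$, it follows that
$$cu(x)\le\int_{(x,x+l]}t\,u(dt)\le Cu(x+l),$$
which is the claim. The measure $\mu$ is locally finite, since $\sum_n(nc_n)^{-1}<\infty$. As we may enlarge $l$, it suffices to consider large $y$.

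The terms with $n>T(y)$ contribute to $\mu(y,y+l]$ an amount of order $y\sum_{n>T(y)}(nc_n)^{-1}\asymp1$. It remains to show that
$$\sum_{n\le T(y)}n^{-1}\mathbf P\{y<S_n\le y+l\}\le C/y.\tag{2.13}$$
Split $S_n$ into two halves. If $S_n>y$, one of them exceeds $y/2$, and the local bound applies to the other. Thus $\mathbf P\{y<S_n\le y+l\}\le Cn/(c_nT(y))$. For $\alpha>1$ this gives (2.13), by Karamata's theorem.

Under (1.4), choose an integer $r>1/\alpha$ and put $\epsilon:=1/(4r)$. Paths having a step of modulus greater than $\epsilon y$ contribute at most $Cn/(yT(y))$ to the probability. On the other paths, a rise of $y/2$ requires $r$ successive rises of more than $\epsilon y$. These paths therefore contribute at most $C(n/T(y))^r/c_n$. Both bounds give (2.13). □

**3. Survival in a conditioned environment.** The function $\Phi$ is continuous, strictly increasing and unbounded. Since $1-f(1-s)$ is concave and has slope $m$ at $0$,
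$$D(y):=\Phi(y)-y+X=\log\frac{me^{-y}}{1-f(1-e^{-y})}$$
is nonnegative and nonincreasing. Composition of generating functions gives
$$\mathbf P\{Z_n>0\mid\Pi\}=\exp\big(-\Phi_1\circ\dots\circ\Phi_n(0)\big).\tag{3.1}$$
Put $h(Q,w):=\mathbf E[1\wedge e^{\Lambda-w}\mid Q]$.

LEMMA 3.1. (i) *Suppose that $y_N,\dots,y_n\ge0$ and $\Phi_k(y_k)\le y_{k-1}$ for $N<k\le n$. Then, given $\Pi$, an individual of generation $N$ has descendants in generation $n$ with probability at least $e^{-y_N}$.*

(ii) *On $\{L_n\ge0\}$, for every $t\ge0$,*
$$\mathbf P\{Z_n>0\mid\Pi\}\ge e^{-t}\Big(1-\sum_{k=1}^nh(Q_k,w_k+t)\Big).$$

PROOF. Part (i) follows from (3.1) and monotonicity. For (ii), take $N=0$ and $y_k:=t+S_k+\sum_{k<j\le n}D_j(S_j+t)$. As $D_k$ is nonincreasing, (i) applies and gives the lower bound $e^{-t}\prod_{k\le n}e^{-D_k(S_k+t)}$. The inequality
$$1-(1-s)^j\ge\frac{js}{1+js},\qquad0\le s\le1,\tag{3.2}$$
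shows that $e^{-D(y)}\ge\mathbf E[(1+e^{-y}\xi^*)^{-1}\mid Q]\ge1-h(Q,y-X^+)$. Since $S_k-X_k^+=w_k$, the claim follows. □

PROPOSITION 3.2. *If* (1.3) *holds, then $\mathbf P^+\{A\}>0$.*

PROOF. By (2.9),
$$\mathbf E^+\sum_kh(Q_k,w_k+t)=\mathbf E\int_{[X^-,\infty)}u(dx)\,v(x+X)\big(1\wedge e^{\Lambda-t-(x-X^-)}\big).$$
Cut $[X^-,\infty)$ into intervals of length $1+\Lambda$. For $t=0$ the integral is then at most
$$\sum_{i\ge0}u(1+\Lambda)\,v\big(X^++(i+1)(1+\Lambda)\big)e^{-i}\le Cu(\Lambda)\,v(X^++\Lambda).$$
By dominated convergence, the expectation is less than $1$ for large $t$. Now let $n\to\infty$ in Lemma 3.1(ii). □

PROPOSITION 3.3. *Under Assumption* R, *$\mathbf P^+\{A\}>0$ if and only if $J<\infty$.*

PROOF. Let $\Psi(x):=\Phi^{-1}(x)$ for $x\ge\Phi(0)$, and $\Psi(x):=-\infty$ otherwise. The *loss*
$$\Delta(x):=x+X-\Psi(x)\in[0,\infty]$$
equals $D(\Psi(x))$ when it is finite, so it is nonincreasing in $x$. Hence Lemma 2.5 applies to
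$$g(Q,w):=1\wedge\frac{\Delta(w+X^-)}{1+w+X^+}.$$

We first show that $J<\infty$ if and only if $I(g)<\infty$. For fixed $x>X^-$, the variable $y$ in the definition of $J$ runs from $(z-\Delta(x))^+$ to $z:=x+X$. Assumption R gives $\int_0^zv(y)(1+y)^{-1}dy\le Cv(z)$. Together with subadditivity this yields, for $z\ge1$,
$$\int_{(z-\Delta)^+}^z\frac{v(y)}{1+y}\,dy\asymp v(z)\Big(1\wedge\frac\Delta{1+z}\Big).$$
The range $z<1$ makes a bounded contribution to both $J$ and $I(g)$. Substituting $x=w+X^-$ proves the equivalence. By the properties of $\omega$, finiteness of $I(g)$ is not affected if $g(Q,w)$ is replaced by $g(Q,w/2)$ or by $g(Q,w+x_0)$, $x_0>0$.

*Sufficiency.* Let $J<\infty$, and put $\delta_k:=\Delta_k(X_k^-+w_k/2)$. Then $1\wedge\delta_k/(1+S_k)\le g(Q_k,w_k/2)$. By Lemmas 2.5 and 2.4, there is an $N$ such that, with positive $\mathbf P^+$-probability,
$$\Sigma_n:=\sum_{N<k\le n}\delta_k\le S_n/2\qquad\text{for all }n\ge N.$$
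On this event put $y_k:=S_k-\Sigma_k\ge0$. For $k>N$, the sum $\Sigma_{k-1}$ is at most $S_{k-1}/2$ and at most $S_k/2$. Thus $y_{k-1}\ge S_{k-1}-w_k/2=X_k^-+w_k/2$. It follows that $\Delta_k(y_{k-1})\le\delta_k$ and
$$\Psi_k(y_{k-1})\ge y_{k-1}+X_k-\delta_k=y_k.$$
So $\Phi_k(y_k)\le y_{k-1}$. By Lemma 3.1(i), an individual of generation $N$ has an infinite line of descent with conditional probability at least $e^{-S_N}$. As $\mathbf P^+\{Z_N>0\mid\Pi\}>0$ a.s., we obtain $\mathbf P^+\{A\}>0$.

*Necessity.* Let $\mathbf P^+\{A\}>0$. For $x_0>0$ define
$$Y_0:=x_0,\qquad Y_k:=\Psi_k(Y_{k-1}),\qquad z_k:=Y_{k-1}+X_k.$$
Then $Y_k\in[0,\infty)\cup\{-\infty\}$ and $Y_k\le z_k\le x_0+S_k$. By (3.1), the event $B:=\{Y_k\ge0\text{ for all }k\}$ coincides with $\{\mathbf P^+\{A\mid\Pi\}\ge e^{-x_0}\}$. Fix $x_0$ such that $\mathbf P^+\{B\}>0$.

Let $\hat v(x):=\int_0^lv(x+t)\,dt$ for $x\ge0$, and $\hat v(x):=0$ otherwise. By (2.1), $\mathbf E\hat v(x+X)\le\hat v(x)$ for $x\ge0$. Telescoping under $\mathbf P$ gives
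$$\sum_{k\ge1}\mathbf E[\hat v(z_k)-\hat v(Y_k)]\le\hat v(x_0).$$
For $z\ge0$ and $0\le\delta\le\infty$ we have
$$\hat v(z)-\hat v(z-\delta)\ge cv(z)\Big(1\wedge\frac\delta{1+z}\Big).$$
This is clear for $\delta>z$. For $\delta\le z$ it follows from $\hat v'(y)=v(y+l)-v(y)$ and Assumption R.

On $\{L_k\ge0,\ z_k\ge0\}$, monotonicity of $\Delta_k$ gives
$$1\wedge\frac{\Delta_k(Y_{k-1})}{1+z_k}\ge g(Q_k,w_k+x_0).$$
Since $z_k-Y_k=\Delta_k(Y_{k-1})$, restricting the $k$th term of the telescoping sum to $\{L_k\ge0\}$ yields
$$\mathbf E^+\sum_{k\ge1}\frac{v(z_k)}{v(S_k)}\,g(Q_k,w_k+x_0)<\infty.\tag{3.3}$$

On $B$ we have $S_i-S_k\ge Y_i-Y_k\ge-Y_k$ for $i\ge k$. So (2.7) gives
$$\mathbf P^+\{B\mid\mathcal F_k\}\le v(Y_k)/v(S_k)\le v(z_k)/v(S_k),$$
the first bound being trivial if $Y_k>S_k$. By Lévy's zero–one law, the left-hand side tends to $1$ a.s. on $B$. Hence (3.3) shows that $\sum_kg(Q_k,w_k+x_0)<\infty$ a.s. on $B$. By Lemma 2.5, $I(g)<\infty$. □

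**4. Proofs of the main results.**

PROOF OF THEOREM 1.1. Let $\psi_n(z):=\mathbf P_z\{Z_n>0,L_n\ge0\}$. Splitting at $\tau_n$ gives
$$\mathbf P\{Z_n>0\}=\sum_{k=0}^n\mathbf E[\psi_{n-k}(Z_k);\tau_k=k].\tag{4.1}$$

*Upper bound.* By Lemma 2.1(i), $\limsup_n\psi_n(z)/p_n\le\mathbf P_z^+\{Z_j>0\}$ for each $j$. So this upper limit is at most $\mathbf P_z^+\{A\}$. The $k$th term of (4.1) is at most $\mathbf E[e^{S_k};\tau_k=k]p_{n-k}$, because $\mathbf P\{Z_k>0\mid\Pi\}\le e^{S_k}$. By Lemma 2.1(ii) and the reverse Fatou lemma,
$$\limsup_{n\to\infty}\mathbf P\{Z_n>0\}/p_n\le\theta.\tag{4.2}$$

*Convergence in the mean.* Let $R_n:=\#\{j\geq0:\nu_j\le n\}$. By (2.8) and the renewal property,
$$\mathbf E^+R_n=\bar p_n,\qquad\mathbf E^+R_n^2\le2\bar p_n^2,\qquad\sum_{k\le n}\psi_k(z)\ge\mathbf E_z^+[R_n;A].$$
The events $A_j:=\{Z_{\nu_j}>0\}$ decrease to $A$. The renewal property at $\nu_j$ and the Cauchy–Schwarz inequality give
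$$\mathbf E_z^+[R_n;A]\ge\mathbf E_z^+[\bar p_{n-\nu_j};A_j,\nu_j\le n]-\bar p_n\sqrt{2\mathbf P_z^+\{A_j\setminus A\}}.$$
Note that $\bar p_{n-k}\sim\bar p_n$ for fixed $k$. Letting $n\to\infty$ and then $j\to\infty$, we obtain
$$\liminf_{n\to\infty}\frac1{\bar p_n}\sum_{k\le n}\psi_k(z)\ge\mathbf P_z^+\{A\}.$$
Now sum (4.1) over $n$ and apply Fatou's lemma. Together with (4.2) and $\bar p_n\to\infty$, this gives
$$\sum_{k\le n}\mathbf P\{Z_k>0\}=(\theta+o(1))\,\bar p_n.\tag{4.3}$$
In turn, (4.3) forces equality in (4.2).

*Convergence under Assumption* W. Let $0<\epsilon<1$ and $r:=\lfloor\epsilon n\rfloor$. By monotonicity and (4.3),
$$r\,\mathbf P\{Z_n>0\}\ge\sum_{n<k\le n+r}\mathbf P\{Z_k>0\}\ge\theta rp_{n+r}-o(\bar p_{2n}).$$
By Lemma 2.2, $\bar p_{2n}\le2\bar p_n\le Cnp_n$. Divide by $rp_n$, and let $n\to\infty$ and then $\epsilon\downarrow0$. The second part of Lemma 2.2 gives $\liminf_n\mathbf P\{Z_n>0\}/p_n\ge\theta$.

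*Convergence under Assumption* M. Put $\kappa(z):=\inf_n\psi_n(z)/p_n$. We first show that $\kappa(z)\to1$ as $z\to\infty$.

Let $\varphi(w):=\mathbf E[1\wedge e^{\Lambda^*-w}]$. Assumption M gives $\mathbf E[h(Q,w)\mid X]\le\varphi(w)$ for all $w$. Also, $\varphi(w_k+t)\le\varphi(S_{k-1}+t)+\varphi(S_k+t)$. Conditioning on the walk, and then using Lemma 2.3 and integration by parts, we find that
$$\mathbf E\Big[\sum_{k=1}^nh(Q_k,w_k+t)\Bigm|L_n\ge0\Big]\le C\Big(\varphi(t)+\int_0^\infty(1+x)\varphi(x+t)\,dx\Big)=:\beta(t)$$
for all $n$. Since $\Lambda^*$ is square integrable, $\beta(t)\to0$ as $t\to\infty$. Given $L_n\ge0$, the sum is at most $1/2$ with probability at least $1-2\beta(t)$. Apply Lemma 3.1(ii) to each of the $z$ ancestors. This gives
$$\kappa(z)\ge(1-2\beta(t))\big(1-(1-e^{-t}/2)^z\big).$$
Letting $z\to\infty$ and then $t\to\infty$ shows that $\kappa(z)\to1$.

Under $\mathbf P^+$, the sequence $(Z_{\nu_j})_{j\ge0}$ is a homogeneous Markov chain, absorbed at $0$. By (2.8), $\mathbf P^+\{\nu_1\ge2\}=1-p_1>0$. On $\{\nu_1\ge2\}$ we have $X_{\nu_1}<0$, and hence $Q_{\nu_1}(\{0\})>0$. So the chain can jump to $0$ from every state, and all positive states are transient. Thus $Z_{\nu_j}\to\infty$ a.s. on $A$.

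By (2.8) and the renewal property,
$$\psi_n(z)\ge\mathbf E_z^+[\psi_{n-\nu_j}(Z_{\nu_j});\nu_j\le n]\ge p_n\mathbf E_z^+[\kappa(Z_{\nu_j});\nu_j\le n].$$
Letting $n\to\infty$ and then $j\to\infty$ gives $\liminf_n\psi_n(z)/p_n\ge\mathbf P_z^+\{A\}$. Fatou's lemma in (4.1) completes the proof. □

PROOF OF THEOREMS 1.2 AND 1.5. Since $\theta>0$ if and only if $\mathbf P^+\{A\}>0$, Theorem 1.2 and the first claim of Theorem 1.5 are Propositions 3.2 and 3.3. The second claim of Theorem 1.5 follows from Lemma 2.6 and Theorem 1.1, because B1 implies Assumption W. □

PROOF OF COROLLARY 1.3. We have $u(\Lambda)v(X^++\Lambda)\le C(1+\Lambda)^2v(X^+)$, so Assumption M implies (1.3). Thus (i) and (ii) follow from Theorems 1.1 and 1.2.

For the last claim put $\Lambda_0:=\log^+\zeta(a)$. By (1.2) and subadditivity, (1.3) holds if
$$\mathbf E[u(\Lambda_0)v(\Lambda_0)]<\infty\qquad\text{and}\qquad\mathbf E[u(\Lambda_0)v(X^+)]<\infty.\tag{4.4}$$

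Assume A1 and A2; here $\rho=1$ may be allowed. The second expectation is finite because $u(x)=O(1+x)$. Summing the identity $\mathbf E[v(S_k);L_k\ge0]=1$ over $k\le n$ gives
$$n+1\ge v(x)(\bar p_n-u(x)).$$
Choose the least $n$ with $\bar p_n\ge2u(x)$. By (2.2) and Karamata's Tauberian theorem, $\bar p_n=n^{\rho+o(1)}$. Therefore $u(x)v(x)\le n+1\le x^{1/\rho+o(1)}$, and the first expectation is finite too.

Under B1 we have $v(x)\le x^{\alpha(1-\rho)+o(1)}$ and $u(x)\le x^{\alpha\rho+o(1)}$, by (2.27) of AGKV applied to $S$ and $-S$. Moreover, $\mathbf E|X|^q<\infty$ for $0<q<\alpha$. So (4.4) follows from B2 and Hölder's inequality. □

PROOF OF COROLLARY 1.6. Here B1 holds with $\alpha=2$. It is classical that $p_n\sim cn^{-1/2}$ and that the ladder heights have finite means, so $u(x)\asymp v(x)\asymp1+x$. By Theorem 1.1 the limit exists. By Theorem 1.5 it is positive if and only if
$$\mathbf E\int_0^\infty\big(\Phi(y)-(y-X)^+\big)\,dy=\mathbf E\int_0^\infty D(y)\,dy-\tfrac12\mathbf E(X^+)^2$$
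is finite.

Define $m^{(t)}$ for real $t\ge1$ as for integers, and put $D_0(y):=\log(m/m^{(e^y)})$. By (3.2),
$$\frac{s(j\wedge t)}{1+st}\le1-(1-s)^j\le s\,(j\wedge s^{-1}).$$
Taking $s=e^{-y}$ and $t=e^{y/2}$ and averaging over $j$ with respect to $Q$, we get
$$D_0(y)\le D(y)\le D_0(y/2)+e^{-y/2}.$$
So the criterion is $\int_1^\infty t^{-1}\mathbf E\log(m/m^{(t)})\,dt<\infty$. This is equivalent to (1.5), because $m^{(t)}$ is nondecreasing in $t$ and $m^{(2)}\le2m^{(1)}$. □

PROOF OF PROPOSITION 1.4. We shall choose integers $n_j\ge2^j$ and numbers $\varepsilon_j\in(0,1)$, $j\ge1$. With probability $1/2$, let $Q$ be Poisson with mean $e^{-1}$. For each $j$ there are two environments of *type $j$*:

- the *good* one is Poisson with mean $\exp(n_j^5)$, and has probability $(2^{-j-1}-n_j^{-2})\,n_j^{-5}$;
- the *bad* one is $(1-\varepsilon_j)\delta_0+\varepsilon_j\,\mathrm{Poisson}(e^{n_j}/\varepsilon_j)$, and has probability $n_j^{-3}$.

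With the remaining probability, $Q$ is Poisson with mean $1$. Type $j$ contributes $2^{-j-1}$ to $\mathbf EX$. Hence $\mathbf EX=0$, and $S$ oscillates.

Let $Z^{(j)}$ be the process obtained by replacing all environments of type at least $j$ by the Poisson law with mean $1$. Its law depends only on the parameters with index less than $j$. Its walk has bounded steps with mean $-2^{-j}$, so $\mathbf P\{Z_n^{(j)}>0\}$ decays exponentially in $n$. We can therefore choose, recursively, first $\varepsilon_j$ and then $n_j$ such that
$$\sum_{k\ge0}\mathbf E[1\wedge\varepsilon_jZ_k^{(j)}]\le\frac1j,\qquad n_j^3\,\mathbf P\{Z_{n_j}^{(j)}>0\}\le\frac1j,\qquad n_j\ge n_{j-1}^2\vee2^j\varepsilon_j^{-j},$$
where $n_0:=1$.

The probability that $Q$ is good of type $j$, or of a type greater than $j$, is $O(n_j^{-5})$. Decomposing according to the first environment of type at least $j$ gives
$$\mathbf P\{Z_{n_j}>0\}\le\mathbf P\{Z_{n_j}^{(j)}>0\}+n_j^{-3}\sum_{k\geq0}\mathbf E[1\wedge\varepsilon_jZ_k^{(j)}]+O(n_j^{-4})=o(n_j^{-3}).$$
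On the other hand, $X\ge-1$, so $X_1=n_j$ implies $L_{n_j}\ge0$. Thus $p_{n_j}\ge n_j^{-3}$, and the lower limit in the proposition is $0$.

Finally, $\zeta(2)\le2f''(1)/m^2$. This bound equals $2/\varepsilon_j$ in the bad environment of type $j$, and $2$ in all Poisson environments. Hence, for every $q>0$,
$$\mathbf E[(1+|X|)\zeta(2)^q]\le C+C\sum_jn_j^{-2}\varepsilon_j^{-q}<\infty.$$
In particular (4.4) holds, and with it (1.3). By Theorems 1.1 and 1.2, the upper limit is $\theta>0$. □
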